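# Interpolative fusions over a stable base preserve NSOPₙ and NATP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruckman, Tran and Walsberg proved that an interpolative fusion of NSOP₁ theories over a stable base is NSOP₁, provided each theory satisfies a "generic independence theorem". We prove that this extra hypothesis always holds once the imaginaries of the base are added. We also prove that fusion over a stable base preserves NSOPₙ for every $n$, and preserves NATP. Finally, we show that a fusion of two simple theories over a simple base can have the strict order property.

## 1. Introduction

Let $(L_i)_{i\in I}$ be languages with the same sorts and pairwise intersection $L_\cap$. Let $T_i$ be $L_i$-theories with a common set $T_\cap$ of $L_\cap$-consequences. A model of $\bigcup T_i$ is *interpolative* if, whenever finitely many sets $X_i$, with $X_i$ definable in the $L_i$-reduct, have empty intersection, there are $L_\cap$-definable sets $Y_i\supseteq X_i$ with empty intersection.

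If the interpolative models form an elementary class, their theory $T_\cup^*$ is the *interpolative fusion*. When the $T_i$ are model complete, $T_\cup^*$ is the model companion of $\bigcup T_i$, if either exists [KTW1, Theorem 2.12].

### Previous results

The most general preservation theorem I know is that of Kruckman, Tran and Walsberg.

> **[KTW2, Theorem 4.6].** Suppose $T_\cup^*$ exists, $T_\cap$ is stable, each $T_i$ is NSOP₁, and each $T_i$ satisfies the $T_\cap$-generic independence theorem. Then $T_\cup^*$ is NSOP₁, and Kim-independence is given by (1.1) below.

The extra hypothesis is contained in the conclusion of Theorem B below, and it is used after adding the imaginary sorts of $T_\cap$. It is verified in [KTW2] when $T_i$ is stable, when $T_i$ is relatively disintegrated, and when $T_\cap$ has trivial forking. Whether it always holds is Question 2.25 there; see also [CEHJR]. Earlier NSOP₁ results concern the base theory of equality [KrR, Je] and, under an additional hypothesis, generic expansions by a reduct [dE].

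By theorems of Mutchnik [Mu1] and Chernikov [Che], NSOP₁ = NSOP₂ = NSOP₃. I know of no general preservation theorem for fusions and NSOPₙ with $n\ge4$.

NATP, the absence of the antichain tree property, follows from each of NTP₂ and NSOP₁ [AK]. Its preservation is known for particular constructions. These include generic predicates and sums of Fraïssé limits [AKLL], generic endomorphisms [Chi], and the expansions treated in [Ki].

### New results

Write $\mathbb M_i$ for the $L_i$-reduct of $\mathbb M$, and $\perp^K$ for Kim-independence.

**Theorem A.** *Suppose $T_\cap$ is stable and $T_\cup^*$ exists. Let $\mathbb M$ be a monster model of $T_\cup^*$. Let $\mathcal P$ be any of the properties*

- *NSOPₙ, for an integer $n\ge1$;*
- *Mutchnik's NSOPᵣ, for a real $r\ge3$;*
- *NATP.*

*Then $\mathrm{Th}(\mathbb M)$ has $\mathcal P$ if and only if every $\mathrm{Th}(\mathbb M_i)$ has $\mathcal P$. In the NSOP₁ case, after adding the imaginary sorts of $T_\cap$, we have for $M\prec\mathbb M$*
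$$A\perp^K_M B\iff \mathrm{acl}(MA)\perp^K_M\mathrm{acl}(MB)\text{ in every }\mathbb M_i,\tag{1.1}$$
*where $\mathrm{acl}$ is computed in $\mathbb M$.*

**Theorem B.** *Let $T'$ be a complete NSOP₁ theory. Let $T$ be a stable reduct, with the same sorts, which eliminates imaginaries. Let $A,A',B,C$ be algebraically closed in $T'$ and contain a model $M$. Suppose $A\equiv_MA'$, $A\perp^K_MB$, $A'\perp^K_MC$ and $B\perp^K_MC$. Then there is $A''$ with $A''\equiv_BA$ and $A''\equiv_CA'$ such that, for every ordering $(X,Y,Z)$ of $(A'',B,C)$,*
$$X\perp^K_MYZ\qquad\text{and}\qquad \mathrm{acl}(XY)\perp_{XY}\mathrm{acl}(XZ)\,\mathrm{acl}(YZ).$$
*Here $\mathrm{acl}$ is computed in $T'$, and $\perp$ is forking independence in $T$.*

Over an unstable base, a fusion of simple theories can have SOP₃ [KTW2, Proposition 5.7]. Question 5.8 there asks whether it must still be NSOP. The answer is no.

**Theorem C.** *There are simple $\aleph_0$-categorical theories $T_\cap,T_1,T_2$ whose fusion exists and has both the strict order property and ATP.*

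Simplicity and NTP₂ cannot be added to Theorem A, since fusions of stable theories can have TP₂ [KTW2, §6]. We do not decide whether NSOP itself is preserved over a stable base.

The main new tool is Lemma 3.3. Suppose a configuration of pairs can be realized with each point replaced by many suitably independent copies. The lemma selects one copy of each point so that the resulting configuration is free in the stable reduct. Free configurations have a unique type in that reduct, so those obtained in the different $T_i$ can be glued.

## 2. Preliminaries

In §§2–6, $\mathbb M$ is a monster model of a complete $L'$-theory $T'$, chosen so that its reducts are also monster models. We fix a stable reduct $T$, in a language $L$ with the same sorts, which eliminates imaginaries.

The symbols $\perp$, $\mathrm{tp}_0$, $\mathrm{acl}_0$ and the word *independent* refer to $T$. The symbols $\mathrm{tp}$, $\equiv$, $\mathrm{acl}$ refer to $T'$. Tuples may be infinite and may contain repetitions. Cardinalities of languages are taken to be infinite.

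We use the forking calculus of stable theories freely. In particular, $L$-types over $\mathrm{acl}_0$-closed sets are stationary, and nonforking over a model is finite satisfiability in that model.

**Lemma 2.1.** *If $(Z_j)$ is independent over $E$ and $\nu\ge|W|+|L|$, then $Z_j\perp_EW$ for all but at most $\nu$ indices $j$.*

*Proof.* By local character, $W\perp_{EZ_S}\bigcup_jZ_j$ for some set $S$ of at most $\nu$ indices. For $j\notin S$ we have $Z_j\perp_EZ_S$. Apply transitivity. ∎

**Lemma 2.2.** *Suppose $C\subseteq N$ and $\mathrm{tp}(c/N)$ is finitely satisfiable in $C$. Let $B_j$ be algebraically closed sets with $C\subseteq B_j\subseteq\mathrm{acl}(N)$. Then the type of $\bigcup_j\mathrm{acl}(cB_j)$ over $\mathrm{acl}(N)$ is finitely satisfiable in $\bigcup_jB_j$. In particular,*
$$\textstyle\bigcup_j\mathrm{acl}(cB_j)\perp_{\bigcup_jB_j}\mathrm{acl}(N).$$

*Proof* (as in [KTW2, Proposition 2.26]). Some extension of $\mathrm{tp}(c/N)$ to $\mathrm{acl}(N)$ is finitely satisfiable in $C$. All extensions are conjugate over $N$, so all of them are.

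Suppose $\varphi(d_1,\dots,d_m,e)$ holds, with $d_j\in\mathrm{acl}(cB_j)$ and $e\in\mathrm{acl}(N)$. Choose true formulas $\psi_j(d_j,c,b_j)$, with $b_j\in B_j$, such that every instance of $\psi_j$ has finitely many solutions in the first variable. In
$$\textstyle\exists\bar w\,\big(\varphi(\bar w,e)\wedge\bigwedge_j\psi_j(w_j,c,b_j)\big)$$
replace $c$ by a tuple from $C$ that keeps the formula true. The witnesses $w_j$ then lie in $B_j$. ∎

**Fact 2.3** ([KTW2, Proposition 2.14], following [PT]). *If $C=\mathrm{acl}(C)$, then for all $a,B$ there is $a'\equiv_Ca$ with $a'\perp_CB$.*

For Theorem A, replace each theory by its completion in $\mathbb M$, and add the imaginary sorts of $T_\cap$ to all the languages. This preserves interpolativity [KTW2, Remark 2.2] and does not affect the properties $\mathcal P$. We are then in the setting above, with $T=T_\cap$ and $T'=\mathrm{Th}(\mathbb M)$. Each $\mathcal P$ passes to reducts, so only the "if" direction needs proof.

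**Fact 2.4** ([KTW2, Proposition 2.5 and Theorem 1.3(3)]). *In a fusion as above, let $M\prec\mathbb M$ be small.*

(a) *If $p_i$, for $i\in I$, are complete $L_i$-types over $M$ with the same restriction to $L_\cap$, then $\bigcup p_i$ is realized in $\mathbb M$.*

(b) *If $X$ enumerates an elementary submodel and $X'$ has the same $L_i$-type as $X$ for every $i$, then $X'\equiv X$.*

## 3. Free systems

Fix a small model $M$. A *system* on a graph consists of a tuple $A_v\supseteq M$ for each vertex $v$, and a tuple $X_e$ for each edge $e=\{u,v\}$, having $A_u$ and $A_v$ as designated subtuples. All these tuples are required to enumerate $\mathrm{acl}_0$-closed sets.

Put $V=\bigcup_vA_v$. The system is **free** if $(A_v)$ is independent over $M$ and
$$X_e\perp_{A_uA_v}V\cup\textstyle\bigcup_{f\ne e}X_f\quad\text{for every edge }e=\{u,v\}.\tag{3.1}$$
Freeness passes to subgraphs.

It suffices to check (3.1) with "$f<e$" in place of "$f\neq e$", for some linear order of the edges. Indeed, the $X_e$ are then independent over $V$, and $X_e\perp_{A_uA_v}V$, so transitivity gives (3.1).

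The next lemma uses the usual argument for 3-uniqueness over models [DKM, Hr].

**Lemma 3.1 (uniqueness).** *The $L$-type over $M$ of a free system is determined by the $L$-types over $M$ of its vertex tuples and edge tuples.*

*Proof.* We may assume that the graph is finite. Given two systems with the same data, we identify them step by step using $L$-automorphisms over $M$. By stationarity we may identify their vertex tuples.

Let $Y_e,Y'_e$ be the corresponding subtuples of $X_e,X'_e$ enumerating $N=\mathrm{acl}_0(A_uA_v)$. They have the same $L$-type over $A_uA_v$. Let $W$ be the union of the other vertex tuples, and put
$$Z=\mathrm{acl}_0(WA_u)\cup\mathrm{acl}_0(WA_v).$$
Since $W\perp_MN$, Lemma 2.2, applied in $T$, shows that $\mathrm{tp}_0(Z/N)$ is finitely satisfiable in $A_uA_v$. An $L$-formula over $Z$ distinguishing $Y_e$ from $Y'_e$ would therefore give one over $A_uA_v$. Hence $\mathrm{tp}_0(Y_e/Z)=\mathrm{tp}_0(Y'_e/Z)$. The set $Z$ contains $V$ and every $Y_f$ with $f\ne e$, so we can identify $Y_e$ with $Y'_e$ one edge at a time.

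Finally, identify $X_e$ with $X'_e$ one edge at a time. They have the same stationary type over $Y_e$, and by (3.1) both are independent over $Y_e$ from everything already identified. ∎

An *array* is a system on a complete bipartite graph, with vertex tuples $A_\alpha,B_\beta$ and edge tuples $X_{\alpha\beta}$. Its *rows* are $R_\alpha=\bigcup_\beta X_{\alpha\beta}$.

**Lemma 3.2.** *An array is free if, for some $D\supseteq\bigcup_\beta B_\beta$:*

1. *$(B_\beta)$ is independent over $M$, and $A_\alpha\perp_MD$ for all $\alpha$;*
2. *$X_{\alpha\beta}\perp_{A_\alpha B_\beta}D\cup\bigcup_{\gamma\ne\beta}X_{\alpha\gamma}$ for all $\alpha,\beta$;*
3. *the rows are independent over $D$.*

*Conversely, a free array satisfies (1)–(3) with $D=\bigcup_\beta B_\beta$.*

*Proof.* Conditions (1) and (3) make the vertex tuples independent over $M$. By (3), $X_{\alpha\beta}$ is independent from the other rows over $DA_\alpha\cup\bigcup_{\gamma\ne\beta}X_{\alpha\gamma}$. Together with (2), this gives (3.1).

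For the converse, (1) and (2) are immediate. Applying (3.1) one edge at a time gives
$$R_\alpha\perp_{A_\alpha D}R_{\ne\alpha}\qquad\text{and}\qquad R_{\ne\alpha}\perp_{A_{\ne\alpha}D}A_\alpha.$$
The second relation and $A_\alpha\perp_DA_{\ne\alpha}$ give $A_\alpha\perp_DR_{\ne\alpha}$. The first then gives $R_\alpha\perp_DR_{\ne\alpha}$. ∎

**Lemma 3.3 (selection).** *Let $\theta\ge|L|$, and put $\theta_1=\theta$ and $\theta_{k+1}=\theta_k^+$. Let $G$ be a graph on $\{1,\dots,n\}$. Replace each vertex $k$ by a set $V_k$, with $|V_1|=1$ and $|V_k|=\theta_k$ for $k\ge2$, and replace each edge by a complete bipartite graph. Consider a system on the resulting graph, in tuples of length at most $\theta$, such that:*

- *each family $(A_v)_{v\in V_k}$ is independent over $M$;*
- *for every edge $\{k,l\}\ne\{1,2\}$ of $G$, the array on $V_k\times V_l$ is free.*

*Then there are $v_k\in V_k$ such that the system induced on $\{v_1,\dots,v_n\}$ is free.*

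Note that nothing is assumed about how different arrays interact.

*Proof.* Let $W_k$ be the union of all vertex and edge tuples supported on $V_1\cup\dots\cup V_{k-1}$. Thus $|W_k|\le\theta_{k-1}$. Put $D_l=\bigcup_{w\in V_l}A_w$. For $v$ adjacent to the elements of $V_l$, put $R(v,l)=\bigcup_{w\in V_l}X_{vw}$.

Once $v_m$ has been chosen, define for $k<m$
$$S_{mk}=\textstyle\bigcup\{R(v_m,l): l<k,\ l\text{ adjacent to }m\}.$$
This set is empty for $k=1$, and otherwise has size at most $\theta_{k-1}$.

We choose $v_n,v_{n-1},\dots,v_2$, in this order, so that:

(a) $A_{v_k}\perp_MW_k$;

(b) if $k\ge3$, then $R(v_k,l)\perp_{D_l}W_k$ for each neighbour $l<k$ of $k$;

(c) $X_{v_mv_k}\perp_{W_mA_{v_m}}S_{mk}$ for each neighbour $m>k$ of $k$.

By Lemmas 2.1 and 3.2(3), conditions (a) and (b) exclude at most $\theta_{k-1}$ elements of $V_k$.

If $m\ge3$ and $k<m$ is adjacent to $m$, then (b) for $v_m$ and Lemma 3.2(2) give
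$$X_{v_mw}\perp_{A_{v_m}A_w}W_m\cup\textstyle\bigcup_{w'\in V_k\setminus\{w\}}X_{v_mw'}\qquad(w\in V_k).\tag{3.2}$$
So $(X_{v_mw})_{w\in V_k}$ is independent over $W_mA_{v_m}$. By Lemma 2.1, condition (c) also excludes at most $\theta_{k-1}$ elements. Hence $v_k$ can be chosen. Let $v_1$ be the element of $V_1$.

For every edge $\{k,m\}$ of $G$ with $k<m$, we now have
$$X_{v_mv_k}\perp_{A_{v_m}A_{v_k}}W_mS_{mk}.\tag{3.3}$$
For $m\ge3$ this follows from (3.2), together with (c) when $k\ge2$. For $m=2$ it is trivial, since $W_2=A_{v_1}$.

All sets in (3.3) lie in $W_{m+1}$, and (a) gives $A_{v_{m+1}}\cdots A_{v_n}\perp_MW_{m+1}$. So these later vertex tuples may be added to the right side of (3.3). That side then contains all the other selected vertex tuples, and all selected edge tuples preceding $(m,k)$ in the lexicographic order. This proves freeness. ∎

**Lemma 3.4 (gluing).** *Work in a fusion, and let $G$ be a graph without isolated vertices. For each edge $e=\{u,v\}$, let $p_e(x_u,x_v,z_e)$ be the type over $M$ of an enumeration of an elementary submodel containing $M$. Suppose that for each $i\in I$ there is a free system on $G$ whose edge tuples realize the restrictions $p_e|L_i$. Then $\bigcup_ep_e$ is consistent.*

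*Proof.* By Lemma 3.1, these systems have the same $L_\cap$-type over $M$. By Fact 2.4(a), a single tuple realizes the $L_i$-type of the $i$-th system for every $i$. By Fact 2.4(b), it realizes each $p_e$. ∎

## 4. Preservation of NSOPₙ for n ≥ 3

Let $G$ be a finite connected directed graph with at least one arrow, and with no loops or 2-cycles. Say that a complete theory has $\mathrm N_G$ if the following holds:

> Whenever $\varphi(x,y)$ is a formula with parameters and some sequence $(a_j)_{j<\omega}$ satisfies $\varphi(a_j,a_k)$ for all $j<k$, there are $(c_k)_{k\in G}$ satisfying $\varphi(c_k,c_l)$ for all arrows $k\to l$.

Allowing parameters makes no difference. Given a counterexample $\varphi(x,y,c)$, let $\delta(z)$ say that $\varphi(x,y,z)$ admits no such family $(c_k)$. Then $\varphi(x,y,z)\wedge z=z'\wedge\delta(z)$ is a counterexample in the variables $(xz,yz')$.

For the directed $n$-cycle, $\mathrm N_G$ is NSOPₙ [Sh]. The property NSOPᵣ is defined in the same way from an infinite directed graph on the circle [Mu2]. By compactness it is a conjunction of properties $\mathrm N_G$. So both cases of Theorem A follow from the next result.

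**Theorem 4.1.** *If every $\mathrm{Th}(\mathbb M_i)$ has $\mathrm N_G$, then so does $\mathrm{Th}(\mathbb M)$.*

*Proof.* Let $G$ have vertices $1,\dots,n$, and let $\varphi$ be a parameter-free formula with an infinite chain. We may assume that $\mathbb M$ is the reduct of a monster model with Skolem functions, in a language of size $\theta$. Put $\mu=\theta_n$, in the notation of Lemma 3.3.

In the Skolem language, take an indiscernible $\varphi$-chain $(a_t)$ indexed by
$$\mathbb Q_-+(\omega\times\mu\times\mathbb Q)+\mathbb Q_+,$$
where $\mathbb Q_\pm$ are copies of $\mathbb Q$ and the product is ordered lexicographically. For $S\subseteq\omega\times\mu$, let $\langle S\rangle$ be the Skolem hull of the $a_t$ with $t\in\mathbb Q_-\cup(S\times\mathbb Q)\cup\mathbb Q_+$.

Put $M=\langle\emptyset\rangle$, $A_u=\langle u\rangle$, and $X_{uv}=\langle u,v\rangle$ for $u<v$, all enumerated uniformly by Skolem terms. The type $p=\mathrm{tp}(X_{uv}/M)$ does not depend on $u<v$. Put $P_k=\{k\}\times\mu$.

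*Claim. The array on $P_0\times P_1$ is free.*

Finitely many indices from blocks before $u$ can be moved into $\mathbb Q_-$, preserving their order type over any finite set of indices used for $A_u$. So the type of the earlier vertex tuples over $A_u$ is finitely satisfiable in $M$. Hence the vertex tuples are independent over $M$.

Next we show that, for $u\in P_0$ and $v\in P_1$,
$$X_{uv}\perp_{A_uA_v}\langle P_0^{<u}\cup P_1\rangle\cup\langle P_0\cup P_1^{>v}\rangle.\tag{4.1}$$
A formula relating the two sides involves finitely many indices. Fix those in $\mathbb Q_\pm$ and in the blocks $u$ and $v$. Move the others, preserving the order, as follows:

- from blocks in $P_0^{<u}$ into $\mathbb Q_-$;
- from blocks in $P_0^{>u}$ into the block $u$;
- from blocks in $P_1^{<v}$ into the block $v$;
- from blocks in $P_1^{>v}$ into $\mathbb Q_+$.

This is possible because $\mathbb Q$ has no endpoints. Terms from the first hull on the right of (4.1) now take values in $A_v$, and terms from the second take values in $A_u$. Thus the type of the right side over $X_{uv}$ is finitely satisfiable in $A_uA_v$, which proves (4.1).

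Let $(u',v')$ precede $(u,v)$ if $u'<u$, or if $u'=u$ and $v'>v$. The right side of (4.1) contains all vertex tuples and all preceding edge tuples. This proves the claim.

The tuples $d_k=(A_u)_{u\in P_k}$, for $k<\omega$, form an $M$-indiscernible sequence. Fix $i$. By $\mathrm N_G$ in $\mathbb M_i$ and compactness, there are $d'_1,\dots,d'_n$ such that $d'_kd'_l$ has the same $L_i$-type over $M$ as $d_0d_1$ whenever $k\to l$.

For each arrow, transport the array of the claim to $d'_kd'_l$ by an $L_i$-automorphism over $M$. Shrink the parts to the sizes in Lemma 3.3. That lemma gives a free system on $G$ in which every arrow carries a realization of $p|L_i$.

This holds for every $i$. By Lemma 3.4, $\bigcup_{k\to l}p(x_k,x_l,z_{kl})$ is consistent. In a realization, let $c_k$ be the subtuple of $x_k$ corresponding to $a_{(u,0)}\in A_u$. Then $\varphi(c_k,c_l)$ holds whenever $k\to l$. ∎

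## 5. Preservation of NATP

A formula $\varphi(x,y)$ has *ATP* if there are $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,b_\eta):\eta\in Y\}$ is consistent exactly when $Y$ is an antichain [AK]. We may use $\omega^{<\omega}$ instead, since it embeds in $2^{<\omega}$ as a partial order.

View trees as structures in the language $\{\trianglelefteq,\wedge,<_{\rm lex}\}$. A tree of tuples is *strongly indiscernible* if the type of $b_{\bar\eta}$ depends only on the quantifier-free type of $\bar\eta$.

We use the modeling theorem [TT]. It says that, over any parameters, every $\omega^{<\omega}$-indexed family has a strongly indiscernible family *based on* it. This means that each formula true of a tuple of the new family is true of a tuple of the old family whose indices have the same quantifier-free type.

**Theorem 5.1.** *If every $\mathrm{Th}(\mathbb M_i)$ is NATP, then so is $\mathrm{Th}(\mathbb M)$.*

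*Proof.* Suppose $\varphi(x,y)$ has ATP in $\mathbb M$. Add Skolem functions as in §4, and write $\mathrm{Sk}$ for Skolem hulls, enumerated uniformly by terms. Let $\theta\ge2^{\aleph_0}$ bound the size of the Skolem language. Indiscernibility and coheirs below refer to that language.

**Step 1: uniform witnesses.** Take a strongly indiscernible ATP tree $(b_\eta)_{\eta\in\omega^{<\omega}}$. Form $\eta^*$ by adding 1 to every entry of $\eta$ and then appending 0. The nodes $\eta^*$ form an antichain, and $\eta\mapsto\eta^*$ preserves the quantifier-free types of antichains.

Choose $a_*$ satisfying all the formulas $\varphi(x,b_{\eta^*})$. Let $(c_\eta)$ be strongly indiscernible over $a_*$ and based on $(b_{\eta^*})$ over $a_*$. Then $\varphi(a_*,c_\eta)$ holds for every $\eta$. Moreover, $c_{\bar\eta}$ and $b_{\bar\eta}$ have the same Skolem type for every finite antichain $\bar\eta$. If $\tau$ is the quantifier-free type of such an $\bar\eta$, let $\Gamma_\tau$ be the Skolem type of $(a_*,c_{\bar\eta})$.

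By compactness, replace $(b_\eta)$ by a strongly indiscernible tree indexed by $2^{<\theta^+}$, keeping the type attached to each finite index configuration. Compactness also gives:

> $(*)$ For every antichain $Y$ there is $a$ such that $(a,b_{\bar\eta})\models\Gamma_{\mathrm{qftp}(\bar\eta)}$ for all finite $\bar\eta$ from $Y$.

**Step 2: the base model.** As in [AKL], we make use of a limit level of the tree. Put
$$\rho=0101\cdots\in2^\omega,\qquad Z=2^\omega\setminus\{\rho\},\qquad M=\mathrm{Sk}(b_\zeta:\zeta\in Z).$$
Let $F\subseteq Z$ be finite, and let $Y_0$ be a finite antichain of nodes extending $\rho$. The following moves are possible without changing quantifier-free types:

(i) move $Y_0$ into $Z$, fixing $F$;

(ii) for any $s\in Y_0$, move $Y_0\setminus\{s\}$ into $Z$, fixing $F\cup\{s\}$.

To see this, choose $n$ such that no element of $F$ extends $\rho|n$. All nodes extending $\rho|n$ have the same meet with, and the same order relative to, each element of $F$. Let $Z_m\subseteq Z$ consist of the nodes that first differ from $\rho$ at coordinate $m$. Each $Z_m$ contains a copy of every finite antichain of a binary tree. Placing a copy of $Y_0$ in $Z_n$ proves (i).

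For (ii), partition $Y_0\setminus\{s\}$ into classes $Y_1,\dots,Y_r$ according to the meets $\sigma_1\triangleleft\dots\triangleleft\sigma_r$ with $s$. Since $\rho$ alternates, we can choose $n\le n_1<\dots<n_r$ such that $\rho(n_l)$ is the digit of $s$ following $\sigma_l$. Place a copy of $Y_l$ in $Z_{n_l}$.

**Step 3: free arrays over antichains.** Let $Y$ be any antichain of nodes extending $\rho$. Take $a$ as in $(*)$ for $Z\cup Y$, and put
$$A=\mathrm{Sk}(Ma),\quad B_s=\mathrm{Sk}(Mb_s),\quad X_s=\mathrm{Sk}(Mab_s),\quad D=\mathrm{Sk}(Mb_Y).$$
The type $p=\mathrm{tp}(X_s/M)$ does not depend on $Y$, $a$ or $s\in Y$. It includes the statement $\varphi(a,b_s)$.

By (i), $\mathrm{tp}(D/A)$ is finitely satisfiable in $M$. Move (ii) sends terms of $D$ into $B_s$. For $t\ne s$, it sends terms of $X_t$ into $A$, and terms of $B_t$ into $M$. Finite satisfiability therefore gives
$$A\perp_MD,\qquad B_s\perp_M\textstyle\bigcup_{t\ne s}B_t,\qquad X_s\perp_{AB_s}D\cup\bigcup_{t\ne s}X_t.$$

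Let $(a_\alpha)_{\alpha<\theta^{++}}$ be a Morley sequence in a coheir of the type of $a$ over the model $D$. The hulls $\mathrm{Sk}(Da_\alpha)$ are independent over $D$. By Lemma 3.2, the tuples $\mathrm{Sk}(Ma_\alpha b_s)$ form a free array between $(\mathrm{Sk}(Ma_\alpha))_\alpha$ and $(B_s)_{s\in Y}$. All its edge tuples realize $p$.

**Step 4: a tree of blocks.** Let $U$ be the antichain $\{0^\beta{}^\frown1:\beta<\theta^+\}$. For $\eta\in2^{<\omega}$, define
$$h(\emptyset)=\rho,\qquad h(\eta^\frown j)=h(\eta)^\frown1^\frown j,$$
$$U_\eta=\{h(\eta)^\frown u:u\in U\},\qquad d_\eta=(B_{h(\eta)^\frown u})_{u\in U}.$$
If $H\subseteq2^{<\omega}$ is an antichain, so is $\bigcup_{\eta\in H}U_\eta$. If $\eta\triangleleft\nu$, then $h(\nu)$ lies strictly above the element $h(\eta)^\frown1$ of $U_\eta$. It follows that the quantifier-free type of $(U_\eta,U_\nu)$ over $Z$ is the same for all $\eta\triangleleft\nu$. Hence so is $\mathrm{tp}(d_\eta d_\nu/M)$.

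Fix $i$. For $\bar x=(x_\alpha)_{\alpha<\theta^{++}}$ and $\bar y=(y_u)_{u\in U}$, let $\pi(\bar x,\bar y)$ say that there is a free array between $\bar x$ and $\bar y$ whose edge tuples all realize $p|L_i$. By Lemma 3.1, freeness here is expressed by one complete $L_\cap$-type. So $\pi$ is a projection of a type-definable set, and is therefore a partial $L_i$-type over $M$.

By Step 3, $\bigcup_{\eta\in H}\pi(\bar x,d_\eta)$ is consistent for every antichain $H$. Suppose $\pi(\bar x,d_\emptyset)\cup\pi(\bar x,d_{\langle0\rangle})$ were inconsistent. Then a single formula implied by $\pi$ would be inconsistent on all comparable pairs, giving ATP in $\mathbb M_i$. So this union has a realization $(A_\alpha)$.

**Step 5: gluing.** Put $s=\rho^\frown1\in U_\emptyset$. Apply Lemma 3.3 to the triangle whose three parts carry
$$B_s,\qquad(B_t)_{t\in U_{\langle0\rangle}},\qquad(A_\alpha)_{\alpha<\theta^{++}}.$$
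The two arrays involving the third part are supplied by $\pi$. Between the first two parts use $\mathrm{Sk}(Mb_sb_t)$, whose type $q$ over $M$ does not depend on $t$. We obtain a free triangle with edge types $p|L_i$, $p|L_i$ and $q|L_i$.

This holds for every $i$. By Lemma 3.4, there is a triangle with edge types $p,p,q$. Hence $\varphi(x,b_s)\wedge\varphi(x,b_t)$ is consistent, although $s\triangleleft t$. This is a contradiction. ∎

## 6. The generic independence theorem

Now let $T'$ be any complete NSOP₁ theory with a reduct $T$ as in §2. Fix a model $M$, write $[X]=\mathrm{acl}(MX)$, and call $X$ *closed* if $X=[X]$. Kim-independence is always over $M$.

By [KaR], Kim-independence satisfies symmetry, monotonicity, extension and finite character. It is unchanged by taking closures, and it is implied by finite satisfiability in $M$. Also, $A\perp^KB$ implies $A\perp_MB$ [KTW2, Lemma 2.22]. A sequence $(F_\beta)$ is *Kim-independent* if $F_\beta\perp^KF_{<\beta}$ for all $\beta$.

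A *triangle problem* consists of three types $p(x,y)$, $q(y,z)$, $r(x,z)$ over $M$ which agree on common variables, each being the type of a Kim-independent pair of closed tuples. A *solution* is a realization $(A,B,C)$ in which each tuple is Kim-independent from the union of the other two.

Every triangle problem has a solution [KrR, Theorem 2.13]. By applying an automorphism we may prescribe the realization of any one side. A solution is *free* if the system with edge tuples $[AB],[BC],[AC]$ is free. Theorem B says that every triangle problem has a free solution.

The first lemma is a variant of results in [KrR] and [KTW2, Appendix C]. We include the proof for completeness.

**Lemma 6.1.** *All tuples in this statement are closed.*

(a) *If $A\perp^KB$ and $B\subseteq D$, there is $A'\equiv_BA$ with $A'\perp^KD$ and $[A'B]\perp_BD$.*

(b) *Every triangle problem has a solution with $[AB]\perp_A[AC]$.*

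(c) *Suppose $A\perp^KF$, and $\bar F=(F_\beta)_{\beta<\mu}$ is a Kim-independent sequence in $\mathrm{tp}(F/M)$. Then there is $A'\perp^K\bar F$ such that $A'F_\beta\equiv_MAF$ for all $\beta$, and the sets $[A'F_\beta]$ are independent over $A'$.*

*Proof.* (a) By Fact 2.3, take a long sequence of conjugates $D_j$ of $D$ over $B$ which is independent over $B$. By extension, we may assume $A\perp^K\bigcup D_j$. Lemma 2.1 gives $j$ with $[AB]\perp_BD_j$. Move $D_j$ to $D$ over $B$.

(b) Fix $A$. By (a), build a long sequence of realizations $C_\beta$ of $r(A,z)$ with
$$C_\beta\perp^KAC_{<\beta}\qquad\text{and}\qquad[AC_\beta]\perp_A[AC_{<\beta}].$$
We construct an increasing chain of complete types $p_\beta(y)$ over $[AC_{<\beta}]$ whose realizations are Kim-independent from $AC_{<\beta}$. Start with $p(A,y)$ and take unions at limits. To obtain $p_{\beta+1}$, solve the triangle problem on $[AC_{<\beta}]$, $y$ and $C_\beta$ given by $p_\beta$ and $q$.

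Let $B$ realize the union of the chain. By monotonicity, each $(A,B,C_\beta)$ solves the original problem. By Lemma 2.1, $[AB]\perp_A[AC_\beta]$ for some $\beta$.

(c) Construct the type of $A'$ over $[F_{<\beta}]$ by recursion, starting with $\mathrm{tp}(A/M)$ and taking unions at limits. At a successor, apply (b) to the triangle on $A'$, $[F_{<\beta}]$ and $F_\beta$, using $\mathrm{tp}(AF/M)$ for the side $A'F_\beta$. ∎

Call a Kim-independent pair $(E,F)$ of closed tuples **$\mu$-good** if there are Kim-independent sequences $\bar E=(E_\alpha)_{\alpha<\mu}$ and $\bar F=(F_\beta)_{\beta<\mu}$ such that:

- $\bar E\perp^K\bar F$;
- $E_\alpha F_\beta\equiv_MEF$ for all $\alpha,\beta$;
- the array $([E_\alpha F_\beta])$ is free.

We first show that one good side suffices for a free solution. We then construct some good pairs, and use them to show that all pairs are good.

**Lemma 6.2.** *Suppose a triangle problem has tuples of length at most $\theta$, where $\theta\ge|L'|$, and one side is $\theta^{++}$-good. Then it has a free solution.*

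*Proof.* Let $\bar E,\bar F$ witness goodness, and call the third vertex $A$. Lemma 6.1(c) gives types for the pairs $(A,[\bar E])$ and $(A,[\bar F])$. Together with $\mathrm{tp}([\bar E],[\bar F]/M)$, they form a triangle problem. Solve it.

Every $(A,E_\alpha,F_\beta)$ now solves the original problem. The sets $[AE_\alpha]$ are independent over $A$, so by Lemma 3.2 they form a free array with the single column $A$. Apply Lemma 3.3 to the parts $A$, $(F_\beta)_{\beta<\theta^+}$ and $(E_\alpha)_{\alpha<\theta^{++}}$. ∎

**Lemma 6.3.** *Let $E,D$ be closed with $E\perp^KD$. Let $(F_\beta)_{\beta<\mu}$ be a Kim-independent sequence of closed tuples in $D$, all of the same type over $E$. Suppose that*
$$[EF_\beta]\perp_{EF_\beta}D\cup\textstyle\bigcup_{\gamma\ne\beta}[EF_\gamma]\quad\text{for all }\beta.\tag{6.1}$$
*Then $(E,F_0)$ is $\mu$-good.*

*Proof.* Apply Lemma 6.1(c), with $D$ in the role of $A$, to a Kim-independent sequence of length $\mu$ in $\mathrm{tp}(E/M)$. After an automorphism, we obtain a Kim-independent sequence $\bar E$ such that $\bar E\perp^KD$, each $E_\alpha\equiv_DE$, and the sets $[E_\alpha D]$ are independent over $D$. The array $([E_\alpha F_\beta])$ is free by Lemma 3.2. ∎

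**Lemma 6.4.** *For all closed $E_*,F$ and every infinite $\mu$, there is a $\mu$-good pair $(E,F')$ with $E\supseteq E_*$, $F'\equiv_MF$ and $|E|\le|E_*|+|F|+|L'|$.*

*Proof.* Take a Morley sequence $(F_t)$ over $M$ in a coheir of $\mathrm{tp}(F/M)$, indexed by the ordered sum $\mu+\mathbb Q$. Conjugating it over $M$, we may assume that the type of $E_*$ over the whole sequence is finitely satisfiable in $M$. The sequence is then indiscernible over $E_*$. Put
$$c=E_*F_{\mathbb Q},\qquad E=[c],\qquad N=\textstyle\bigcup_{\beta<\mu}F_\beta,\qquad D=[N].$$
The sequence $(F_\beta)_{\beta<\mu}$ is Kim-independent. It is indiscernible over $c$, and hence over $E$.

By transitivity of finite satisfiability, $\mathrm{tp}(c/N)$ is finitely satisfiable in $M$. Thus $E\perp^KD$, and Lemma 2.2 gives
$$\textstyle\bigcup_{\beta<\mu}[EF_\beta]\perp_ND.\tag{6.2}$$

Since $\mathbb Q$ has no least element, the type of $(F_\gamma)_{\beta<\gamma<\mu}$ over $cF_\beta$ is finitely satisfiable in $F_{\mathbb Q}$. Lemma 2.2 gives
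$$[E\,(F_\gamma)_{\beta<\gamma<\mu}]\perp_E[EF_\beta].$$
So the sets $[EF_\beta]$ are independent over $E$.

Put $Y_\beta=\bigcup_{\gamma<\mu,\,\gamma\ne\beta}[EF_\gamma]$. We have just shown that $[EF_\beta]\perp_{EF_\beta}Y_\beta$. Since $N\subseteq F_\beta Y_\beta$, (6.2) gives $[EF_\beta]\perp_{EF_\beta Y_\beta}D$. Transitivity yields (6.1), and Lemma 6.3 applies. ∎

**Proposition 6.5.** *Every Kim-independent pair $(A,B)$ of closed tuples is $\mu$-good for every infinite $\mu$.*

*Proof.* We build a continuous increasing chain of closed sets $(D_\beta)_{\beta\le\mu}$, with $D_0=M$ and $A\perp^KD_\beta$. Along with it we build tuples $B_\beta\subseteq D_{\beta+1}$ such that $B_\beta\equiv_AB$, $B_\beta\perp^KD_\beta$, and
$$[AB_\beta]\perp_{AB_\beta}D_{\beta+1}[AD_\beta],\tag{6.3}$$
$$[AD_\beta]\perp_{D_\beta}D_{\beta+1}.\tag{6.4}$$

Given $D_\beta$, choose $\theta\ge|L'|$ bounding the lengths of $A$, $B$ and $D_\beta$. Lemma 6.4 gives a $\theta^{++}$-good pair $(E,F)$ with $E\supseteq D_\beta$, $F\equiv_MB$ and $|E|\le\theta$. By Lemma 6.1(a), after conjugating $EF$ over $D_\beta$ we may assume
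$$A\perp^KE\qquad\text{and}\qquad[AD_\beta]\perp_{D_\beta}E.\tag{6.5}$$

By Lemma 6.2, the triangle problem given by the types of $AE$, $EF$ and $AB$ has a free solution $(A,E,B_\beta)$. Put $D_{\beta+1}=[EB_\beta]$. The Kim-independence requirements hold because this is a solution.

Freeness gives (6.3), and also $[AE]\perp_{AE}D_{\beta+1}$. Since $A\perp_MD_{\beta+1}$, we obtain $[AE]\perp_ED_{\beta+1}$. With (6.5), this gives (6.4). At limits take unions, using finite character. This completes the construction.

Put $D=D_\mu$. From (6.4), induction on $\gamma\ge\beta$ gives $[AD_\beta]\perp_{D_\beta}D_\gamma$. In particular $[AD_{\beta+1}]\perp_{D_{\beta+1}}D$, and so
$$[AB_\beta]\perp_{D_{\beta+1}[AD_\beta]}D.$$
With (6.3), this gives $[AB_\beta]\perp_{AB_\beta}D\,[AD_\beta]$.

The set $[AD_\beta]$ contains $[AB_\gamma]$ for all $\gamma<\beta$. So the sets $[AB_\beta]$ are independent over $AD$, and each satisfies $[AB_\beta]\perp_{AB_\beta}D$. By transitivity, (6.1) holds for $A$ and $(B_\beta)$. Apply Lemma 6.3. ∎

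**Proof of Theorem B.** By Proposition 6.5 and Lemma 6.2, every triangle problem has a free solution. Apply this to the types of $AB$, $BC$ and $A'C$. ∎

**End of the proof of Theorem A.** Suppose each $\mathrm{Th}(\mathbb M_i)$ is NSOP₁. By Theorem B, each satisfies the $T_\cap$-generic independence theorem. So [KTW2, Theorem 4.6] gives NSOP₁ and (1.1). The case NSOP₂ follows from [Mu1]. The remaining cases are Theorems 4.1 and 5.1. ∎

Since NSOP₁ = NSOP₃, Theorem 4.1 gives a second proof that NSOP₁ is preserved, though without (1.1).

**Remark 6.6.** Theorem B needs some hypothesis on imaginaries. Let $T'$ be the theory of the random graph with a second sort for ordered edges. Let $T$ retain only the equivalence relation "same first vertex" on that sort.

Take distinct vertices $a,b,c\notin M$ with no neighbours in $M$, and with $a$ adjacent to $b$ and $c$. The edges $(a,b)\in[ab]$ and $(a,c)\in[ac]$ are equivalent, and their class misses $[a]\cup[b]$. So no triple with these pair types is free. Theorem A is unaffected, because we may add the imaginary sorts first.

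## 7. An unstable base

**Proof of Theorem C.** Let $L_\cap=\{R,S\}$, where $R,S$ are ternary relations holding only of triples of distinct elements. Let $\mathcal K_\cap$ be the class of all finite such structures. For $i=1,2$, let $L_i$ add an asymmetric binary relation $E_i$. Define classes $\mathcal K_i$ of finite structures by the following axioms:
$$\mathcal K_1:\quad E_1xy\wedge E_1yz\ \to\ \neg Sxyz\wedge(E_1xz\vee Rxyz),$$
$$\mathcal K_2:\quad E_2xy\wedge E_2yz\ \to\ \neg Rxyz\wedge(E_2xz\vee Sxyz).$$

*Simplicity.* Whatever $E_1$ is, the first axiom holds on any triple where $R$ is true and $S$ is false. Consider two or three $\mathcal K_1$-structures which agree on their pairwise intersections. We can make their union a $\mathcal K_1$-structure by adding no $E_1$-edges, and making $R$ true and $S$ false on every new triple of distinct elements.

Thus $\mathcal K_1$ is a Fraïssé class with disjoint 2- and 3-amalgamation. The theory $T_1$ of its limit is $\aleph_0$-categorical and eliminates quantifiers. The relation "$A\cap B\subseteq C$" satisfies the Kim–Pillay axioms [KP], with extension and the independence theorem given by these two amalgamation properties. So $T_1$ is simple. The same argument applies to the limit theories $T_2$ and $T_\cap$.

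*The fusion.* Let $\mathcal K_\cup$ be the class of finite structures satisfying both axioms. Write $x<y$ for $E_1xy\wedge E_2xy$. If $x<y<z$, then both $Rxyz$ and $Sxyz$ fail, so $x<z$. Thus $<$ is a strict partial order.

To amalgamate two members of $\mathcal K_\cup$ disjointly over a common substructure, take the transitive closure of the union of their orders. It is a partial order inducing the two given orders. On new pairs let both $E_i$ agree with it. On new triples put
$$Rxyz\iff E_1xy\wedge E_1yz\wedge\neg E_1xz,$$
$$Sxyz\iff E_2xy\wedge E_2yz\wedge\neg E_2xz.$$
Transitivity of $<$ gives both axioms. So $\mathcal K_\cup$ is a Fraïssé class. Let $T^\sharp$ be the theory of its limit.

Giving a new point no $E_j$-edges creates no violation of the $j$-th axiom. Hence every one-point extension of a reduct, within the appropriate class, lifts to the richer class. By the extension axioms, the $L_i$-reduct of $T^\sharp$ is $T_i$, and the $L_\cap$-reduct of $T_i$ is $T_\cap$.

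Every model of $T_1\cup T_2$ has its finite substructures in $\mathcal K_\cup$, so it embeds in a model of $T^\sharp$. As $T^\sharp$ eliminates quantifiers, it is the model companion of $T_1\cup T_2$. Therefore $T^\sharp=T_\cup^*$.

*SOP and ATP.* Every finite partial order gives a member of $\mathcal K_\cup$, with $E_1=E_2={<}$ and $R=S=\emptyset$. So $<$ has infinite chains, and $T_\cup^*$ has the strict order property.

In the same way, embed the partial order on distinct elements $u_\eta,v_\eta$, for $\eta\in2^{<\omega}$, whose only relations are $u_\eta<v_\nu$ for $\eta,\nu$ equal or incomparable. The formulas $u_\eta<x<v_\eta$ are consistent along antichains by the extension axioms. They are inconsistent on distinct comparable nodes by transitivity. This is ATP. ∎

## 8. Two consequences

**Corollary 8.1.** *If $T_\cap$ is stable, $T_\cup^*$ exists, and each $T_i$ is NTP₂ or NSOP₁, then $T_\cup^*$ is NATP. In particular, every fusion of NIP theories over a stable base is NATP.*

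*Proof.* Each $T_i$ is NATP by [AK]. Apply Theorem A. ∎

The "vague conjecture" of [KTW2, §6.10] asks for a property of definable set systems that generalizes NSOP₁ and NTP₂, is preserved by fusions under general conditions, and holds for all fusions of NIP theories over a stable base. NATP meets these four requirements. We make no claim about the remaining one, that its conjunction with NSOP should be equivalent to NSOP₁.

**Corollary 8.2.** *Let $T_1$ be a complete, model complete, one-sorted theory with infinite models which eliminates $\exists^\infty$. Each property in Theorem A passes from $T_1$ to:*

(a) *its generic expansion by arbitrary new symbols;*

(b) *its expansion by a generic subspace, if $T_1$ expands a vector space over a finite field.*

*Proof.* Each construction is a fusion of $T_1$ with an NSOP₁ theory over a stable base [KTW2, §§6.4.1 and 6.6]. NSOP₁ implies every property in Theorem A. ∎

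The NSOP₁ case of (b) was left open in [KTW2, §6.6].
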